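# Capacity of Selector-Free Resistive Crossbar Memories by Effective Conductance Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of an $N\times N$ resistive crossbar without selectors is determined under Kirchhoff's laws, so that sneak paths of all lengths and their superposition are included. Each cell is read once while the unselected lines float. Under additive Gaussian current noise of standard deviation $\sigma$, the capacity per cell equals that of an isolated cell read with noise $2\sigma$, and the strong converse holds. Thus all sneak paths together cost a factor of four in signal-to-noise ratio, or 6 dB. This holds for any finite set of levels, any on/off ratio, and any bounded independent write errors. Under relative noise of level $\tau\in[1/N,1]$, an array of on/off cells stores on the order of $N/\tau$ bits, up to a factor of $\ln^3N$. Both results rest on low-entropy descriptions of the effective conductances that are valid for every stored array.

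## I. Introduction

A resistive crossbar stores data in the conductances of $N^2$ cells that join $N$ word lines to $N$ bit lines. In its simplest form the array has no selectors. A read current then passes through the whole array along "sneak paths", which usually carry far more current than the addressed cell. A basic question is how much information such an array can hold.

This question has been studied in two simplified models. In the first, the reader learns only whether two lines are connected. Sotiriadis [1] showed that the array then holds $\Theta(N\ln N)$ bits, so its capacity per cell is zero. Cassuto, Kvatinsky and Yaakobi [2] obtained positive rates by grounding some lines, and Rumsey, Draper and Kschischang [3] treated multi-layer arrays. In the second model the reading is analog and noisy, but only paths through three cells are counted [4]–[6]. In particular, Song, Cai, Li and Immink [6] found the maximum rate of independent and identically distributed (i.i.d.) inputs when all but boundedly many cells have working selectors.

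For the full circuit, adaptive thresholds [7] and pilot cells [8] have been used to compensate for the sneak current. To our knowledge, the capacity of the full circuit has not been determined.

The difficulty is that every reading is a nonlinear function of all the cells. In a well-connected network, the effective resistance between two vertices is close to the sum of their inverse degrees [9]. This approximation discards the term that carries the data. Moreover, a converse must also cover sparse and badly connected arrays, which an encoder is free to use.

In this paper we find the capacity of the full circuit. The results have the following consequences for memory design.

- *Additive noise:* Sneak paths are asymptotically equivalent to doubling the noise standard deviation. No selectors or grounded lines are needed for a positive rate.
- *Data shaping:* The i.i.d. input that is optimal for one cell at the doubled noise level is optimal for the array. Constraints that avoid sneak paths cannot increase the capacity per cell.
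- *Relative noise:* At fixed relative precision, the array holds only $N$ times a power of $\ln N$ bits, as in [1]. A positive rate requires relative precision $1/N$, up to logarithmic factors.

Conditioning on a variable with $e^{o(N^2)}$ values to make an array channel memoryless was used in [6, Lemma 1]. Our Lemma 1 is a version of this step that tolerates approximation error. The main work lies in constructing the variable, for which we use graph sparsifiers [10] and distance oracles [11].

Section II describes the circuit, and Section III defines the channels and states the results. Sections IV and V prove Theorems 1 and 2. Section VI discusses what remains open.

## II. Crossbar Circuit Model

Let $G=[G_{ij}]\in[0,b]^{N\times N}$ be the array of cell conductances. We regard it as a weighted bipartite graph whose $n=2N$ vertices are the lines. The letter $i$ denotes a word line and $j$ a bit line. Let $A$ be the weighted adjacency matrix, $d_v=\sum_uA_{uv}$ the degree of $v$, and $L=\operatorname{diag}(d)-A$ the Laplacian.

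To read cell $(i,j)$, a unit voltage is applied between lines $i$ and $j$, and all other lines float.

**Definition 1.** The resulting current is the *effective conductance*
$$\Gamma_{ij}(G)=\min\{x^TLx:\ x_i-x_j=1\}.\tag{1}$$

We use the following standard facts [12]. The minimizer in (1) can be taken in $[0,1]^n$. If $i$ and $j$ lie in different components, then $\Gamma_{ij}=0$. Otherwise $\Gamma_{ij}=1/R_{ij}$, where
$$R_{uv}=(e_u-e_v)^TL^+(e_u-e_v)$$
is the effective resistance, $e_v$ is a coordinate vector, and $L^+$ is the pseudoinverse. Effective resistance is a metric on each component. For the all-ones array $J$, we have $\Gamma_{ij}(J)=N^2/(2N-1)$.

The test vectors $e_i$ and $-e_j$ in (1) give the first bound below. The vector with $x_i=1$, $x_j=0$ and all other entries equal to $d_i/(d_i+d_j)$ gives the second:
$$\Gamma_{ij}\le\min\{d_i,d_j\},\qquad \Gamma_{ij}\le b+\tfrac12\sqrt{d_id_j}.\tag{2}$$

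Writing may be imperfect. There is a finite input alphabet $\mathcal X$, and each symbol $x$ has a probability law $\nu_x$ on $[0,b]$. When an array $X\in\mathcal X^{N\times N}$ is written, the conductances $G_{ij}\sim\nu_{X_{ij}}$ are drawn independently. Point masses model exact levels, and other laws model device variation and stuck cells.

## III. Crossbar Channels and Main Results

Information is measured in nats. We write $\|\cdot\|$ for the Frobenius or Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm, $\circ$ for the entrywise product, and $\preceq$ for the positive semidefinite order. The array $Z$ has i.i.d. standard Gaussian entries and is independent of the stored array. Implied constants may depend on the cell model, $\sigma$ and $\varepsilon$, but not on $N$, $G$ or $\tau$. We assume throughout that $N$ is sufficiently large.

**Definition 2.** The *additive-noise crossbar channel* has outputs
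$$Y_{ij}=\Gamma_{ij}(G)+\sigma Z_{ij}.$$
The *relative-noise crossbar channel* has outputs
$$Y_{ij}=\Gamma_{ij}(G)\,e^{\tau Z_{ij}}.$$
For these channels, $M_{\rm add}(N,\varepsilon)$ and $M_{\rm rel}(N,\varepsilon)$ denote the largest numbers of equiprobable messages that can be stored in one array with average error probability at most $\varepsilon$. Randomized decoders are allowed.

The capacity of an isolated cell read with noise level $\sigma$ is
$$C(\sigma)=\max_{P_X}I(X;G+\sigma Z),$$
where $X,G,Z$ are scalars and $G\sim\nu_X$.

**Example 1.** Suppose that all unselected lines were joined into one node and that $d_i=d_j=d$. The current would be
$$G_{ij}+\frac{d-G_{ij}}2=\frac d2+\frac{G_{ij}}2 .$$
Given the $2N$ degrees, the cell would be seen with gain $1/2$. This shorted network can be a poor approximation, since an isolated cell, for instance, has gain $1$. The next theorem shows that the gain $1/2$ nevertheless determines the capacity.

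**Theorem 1 (Additive Noise).** *For every cell model, $\sigma>0$ and $0<\varepsilon<1$,*
$$\ln M_{\rm add}(N,\varepsilon)=N^2C(2\sigma)+O\big(N^{19/10}\sqrt{\ln N}\big).$$
*At any fixed rate above $C(2\sigma)$ nats per cell, the probability of correct decoding is at most $e^{-cN^2}$ for some $c>0$.*

For two exact levels $0\le g_0<g_1$, Theorem 1 gives the capacity of a binary-input Gaussian channel. Uniform inputs are therefore optimal, and the rate tends to one bit per cell as $\sigma\to0$.

**Theorem 2 (Relative Noise).** *Suppose that every $\nu_x$ is supported on $\{0\}\cup[a,b]$ for some $a>0$. For $0<\varepsilon<1$, uniformly in $1/N\le\tau\le1$,*
$$\ln M_{\rm rel}(N,\varepsilon)=O\Big(\frac N\tau\ln^3N\Big).$$
*If two of the symbols write exactly $0$ and $b$, then also $\ln M_{\rm rel}(N,\varepsilon)\ge cN/\tau$ for some $c>0$.*

All effective resistances can be stored to relative error $\alpha$ in $N/\alpha$ bits, up to logarithmic factors [13], [14]. Combined with Lemma 1 below, this gives an upper bound of only $N^{4/3}\tau^{-2/3}$, again up to logarithmic factors. Theorem 2 needs a description with much smaller mean-square error, which is given in Lemma 6.

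## IV. Effective Conductance Analysis (Proof of Theorem 1)

We first show that a channel can be compared with a small family of approximating channels, even when the correct member of the family depends on the data.

**Lemma 1.** *Let $F$ and $F_t$, $t\in\mathcal T$, be array-valued functions of $G$, with $\mathcal T$ finite. Suppose that every $G$ has a $t$ with $\|F(G)-F_t(G)\|\le\rho$. Fix a code and a decoder. Let $p$ and $p_t$ be the probabilities of correct decoding from $F(G)+\sigma Z$ and $F_t(G)+\sigma Z$, respectively. Then*
$$p\le e^{\rho^2/(2\sigma^2)}\Big(\sum_{t\in\mathcal T}p_t\Big)^{1/2}.$$
*Entries equal to $-\infty$ are allowed if they occupy the same positions in $F(G)$ and the chosen $F_t(G)$. They are omitted from the norm.*

*Proof:* Condition on the message and on $G$, and choose $t$ as above. The likelihood ratio of the two Gaussian output laws has second moment at most $e^{\rho^2/\sigma^2}$. By the Cauchy–Schwarz inequality, the conditional success probability under $F$ is at most $e^{\rho^2/(2\sigma^2)}$ times the square root of that under $F_t$. Bound the latter probability by its sum over $\mathcal T$, and average using Jensen's inequality. □

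We will use the following result of Batson, Spielman and Srivastava [10].

**Fact 1.** *For $0<\alpha\le1$, every weighted graph on $n$ vertices has a reweighted subgraph with $O(n/\alpha^2)$ edges whose Laplacian satisfies $L\preceq\widetilde L\preceq(1+\alpha)L$.*

The next lemma controls the contribution of all indirect paths. It makes no connectivity assumption.

**Lemma 2 (Spectrum of the Indirect Paths).** *Let $\eta,\theta>0$, $L_\eta=L+\eta I$ and $H=\{v:d_v\ge\theta\}$. Let $A_H$ consist of the rows of $A$ indexed by $H$. Then the eigenvalues $\lambda_k\ge0$ of $T=A_HL_\eta^{-1}A_H^T$ satisfy*
$$\sum_k\min\{\lambda_k,\theta\}\le3nb.$$

*Proof:* Fix $x\in\mathbb R^n$ and $v\in H$, and let $\bar x_v=(Ax)_v/d_v$. A weighted mean minimizes the weighted squared deviation, so
$$\sum_uA_{uv}x_u^2=\sum_uA_{uv}(x_u-\bar x_v)^2+d_v\bar x_v^2\le\sum_uA_{uv}(x_u-x_v)^2+\frac{(Ax)_v^2}\theta .$$
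Put $w_u=\sum_{v\in H}A_{uv}$ and $Q=2L_\eta+A_H^TA_H/\theta$. Summing over $v\in H$ gives $\operatorname{diag}(w)\preceq Q$. Hence, for the column $a_v$ of $A$ with $v\in H$,
$$a_v^TQ^{-1}a_v=\max_x\big(2a_v^Tx-x^TQx\big)\le\sum_{u:w_u>0}\frac{A_{uv}^2}{w_u}.$$
Since $A_{uv}\le b$, summing over $v\in H$ yields $\operatorname{tr}(A_HQ^{-1}A_H^T)\le nb$.

The singular value decomposition of $A_HL_\eta^{-1/2}$ shows that $A_HQ^{-1}A_H^T$ has eigenvalues $\lambda_k/(2+\lambda_k/\theta)$. Each is at least $\min\{\lambda_k,\theta\}/3$. □

**Definition 3.** For a fixed $\mu>0$, the array $G$ is *$\mu$-balanced* if $\|G-\mu J\|_{\rm op}\le N^{4/5}$ and $|d_v-\mu N|\le N^{4/5}$ for all $v$.

**Lemma 3 (Linearization).** *There is a set $\mathcal T$ of pairs $(u,h)\in\mathbb R^{N\times N}\times[0,\frac12]^{N\times N}$, with $\ln|\mathcal T|=O(N^{9/5}\ln N)$, such that every $G\in[0,b]^{N\times N}$ has a pair satisfying*
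$$\|\Gamma(G)-u-h\circ G\|=O(N^{4/5}).\tag{3}$$
*If $G$ is $\mu$-balanced, the same $u$ satisfies $\|\Gamma(G)-u-G/2\|=O(N^{4/5})$, with a constant that may depend on $\mu$.*

*Proof:* We construct a pair for each $G$ and then reduce the number of pairs. Use Lemma 2 with $\theta=N^{1/5}$ and $\eta=N^{-2}$.

*Cells with $i,j\in H$.* Define $\Gamma^\eta_{ij}$ by (1) with $L_\eta$ in place of $L$. A minimizer in $[0,1]^n$ shows that
$$\Gamma_{ij}\le\Gamma^\eta_{ij}\le\Gamma_{ij}+2/N.$$
Put $s_{ij}=\sqrt{(d_i+\eta)(d_j+\eta)}\ge\theta$ and $\kappa_{ij}=\Gamma^\eta_{ij}/s_{ij}$. By (2),
$$0\le\kappa_{ij}\le\tfrac12+O(1/\theta).\tag{4}$$
With $D=\operatorname{diag}(d)+\eta I$, we have $L_\eta=D-A$ and
$$L_\eta^{-1}=D^{-1}+D^{-1}AD^{-1}+D^{-1}AL_\eta^{-1}AD^{-1}.$$
Therefore $(L_\eta^{-1})_{ij}=(G_{ij}+T_{ij})/s_{ij}^2$.

Split $T=\Lambda+E$, where $\Lambda$ is the spectral part with eigenvalues greater than $\theta/4$. Lemma 2 gives
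$$\operatorname{rank}\Lambda=O(N^{4/5}),\qquad |E_{ij}|\le\theta/4,\qquad\|E\|^2=O(N^{6/5}).\tag{5}$$
Define
$$U_{ij}=(L_\eta^{-1})_{ii}+(L_\eta^{-1})_{jj}-\frac{2\Lambda_{ij}}{s_{ij}^2},\qquad u_{ij}=\frac1{U_{ij}},\qquad h_{ij}=\min\Big\{\frac12,\frac{2u_{ij}^2}{s_{ij}^2}\Big\}.$$

We drop the subscripts for the next calculation. Since $1/\Gamma^\eta=(e_i-e_j)^TL_\eta^{-1}(e_i-e_j)$,
$$U=\frac1{\Gamma^\eta}+\frac{2(G+E)}{s^2}=\frac{1+\xi}{\Gamma^\eta},\qquad \xi=\frac{2\kappa(G+E)}s .$$
By (4) and (5), $|\xi|\le1/2$ and $\xi=O((1+|E|)/\theta)$. In particular $U>0$ and $u=O(N)$. Moreover,
$$\Gamma^\eta-u=\frac{2\kappa^2(G+E)}{1+\xi},\qquad\frac{2u^2}{s^2}=\frac{2\kappa^2}{(1+\xi)^2}.$$
Using (4) once more, we obtain
$$\Gamma-u-2\kappa^2G=O(|E|+1/\theta),\qquad h-2\kappa^2=O(|E|+1/\theta).\tag{6}$$
These cells thus contribute $O(\|E\|^2+N^2/\theta^2)=O(N^{8/5})$ to the square of the left side of (3).

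*The remaining cells.* Here $\Gamma_{ij}<\theta$ by (2). Apply Fact 1 with $\alpha=N^{-2/5}$. It gives an array $\widetilde G$ with $O(N^{9/5})$ nonzero entries, each at most $2bN$. Set $u_{ij}=\Gamma_{ij}(\widetilde G)$ and $h_{ij}=0$. By (1), each error is at most $\alpha\theta=N^{-1/5}$. This proves (3) for the pair constructed from $G$.

*Balanced arrays.* If $G$ is $\mu$-balanced, every vertex belongs to $H$. Let $L_J$ be the Laplacian of $J$. Then $\|L-\mu L_J\|_{\rm op}\le2N^{4/5}$. Both Laplacians annihilate constant vectors, and the other eigenvalues of $L_J$ are at least $N$. The quadratic forms of $L$ and $\mu L_J$ therefore agree within a factor $1+O(N^{-1/5})$. Hence
$$\Gamma_{ij}=\frac{\mu N}2\big(1+O(N^{-1/5})\big),\tag{7}$$
and $2\kappa_{ij}^2=\frac12+O(N^{-1/5})$. The last assertion of the lemma follows from (6).

*Counting.* Write $\Lambda=BB^T$, where $B$ has $\operatorname{rank}\Lambda$ columns. The pair $(u,h)$ is determined by $H$, $\operatorname{rank}\Lambda$, the support of $\widetilde G$, and the following real parameters:

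- the nonzero entries of $\widetilde G$;
- the numbers $d_v$ and $(L_\eta^{-1})_{vv}$ for $v\in H$;
- the entries of $B$.

There are $O(N^{9/5})$ parameters. Each is $O(N^2)$, because $\|L_\eta^{-1}\|_{\rm op}\le N^2$ and $\|T\|_{\rm op}\le b^2N^4$.

Put two arrays in the same class if their discrete data agree and their parameters round to the same multiples of $N^{-10}$. There are $\exp(O(N^{9/5}\ln N))$ classes. Within a class, $U_{ij}$ varies by $O(N^{-6})$. Since $1/U_{ij}=O(N)$, the corresponding $u_{ij}$ and $h_{ij}$ vary by $O(N^{-3})$. By (1), with a minimizer in $[0,1]^n$, the value $\Gamma_{ij}(\widetilde G)$ varies by $O(N^{-8})$. Taking the pair of one array from each class gives $\mathcal T$ and preserves both error bounds. □

We now introduce the memoryless channel $x\mapsto G/2+\sigma Z$, whose capacity is $C^*=C(2\sigma)$. Let $f(y|x)$ be its transition density, $P^*$ an optimal input law, and $f(y)$ the resulting output density. Put
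$$\imath(x,y)=\ln\frac{f(y|x)}{f(y)}.$$
The optimality conditions for $P^*$ state that the conditional mean of $\imath(x,G/2+\sigma Z)$ is at most $C^*$ for every $x$, with equality on the support of $P^*$.

The derivative $\partial_y\imath$ is a difference of two posterior means of $G/(2\sigma^2)$. Hence
$$|\partial_y\imath(x,y)|\le b/(2\sigma^2).\tag{8}$$
In particular, $|\imath(x,G/2+\sigma Z)|=O(1+|Z|)$, so these variables are uniformly sub-Gaussian. A sum of $N^2$ independent such variables deviates from its mean by more than $\beta$ with probability at most $2e^{-c\beta^2/N^2}$.

**Lemma 4 (Achievability).** *Suppose $C^*>0$, and let $\mu>0$ be the mean conductance under $P^*$. Consider a channel with output $F(G)+\sigma Z$. Suppose there is a set $\mathcal U$ with $\ln|\mathcal U|=O(N^{9/5}\ln N)$ such that every $\mu$-balanced $G$ has a $u\in\mathcal U$ with*
$$\|F(G)-u-G/2\|=O(N^{4/5}).$$
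*Then there are codes with $\ln M=N^2C^*-O(N^{9/5}\ln N)$ and vanishing error probability.*

*Proof:* Draw the codewords independently with i.i.d. entries of law $P^*$, and put $\beta=N^{9/5}\ln N$. The decoder looks for the unique codeword $X$ for which some $u\in\mathcal U$ satisfies
$$\sum_{i,j}\imath(X_{ij},Y_{ij}-u_{ij})\ge N^2C^*-\beta.\tag{9}$$

The stored conductances are i.i.d. with mean $\mu$. Expanding the fourth trace moment gives $\mathbb E\|G-\mu J\|_{\rm op}^4\le2b^4N^3$. Markov's inequality, together with Hoeffding's inequality for the degrees, shows that $G$ is $\mu$-balanced with probability tending to one.

On this event, take the $u$ given by the hypothesis. By (8) and the Cauchy–Schwarz inequality, the sum in (9) for the stored codeword differs by $O(N^{9/5})$ from $\sum_{i,j}\imath(X_{ij},G_{ij}/2+\sigma Z_{ij})$. The latter sum has mean $N^2C^*$, so the stored codeword passes the test with probability tending to one.

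Every other codeword is independent of $Y$, and $\mathbb E_{P^*}e^{\imath(X,y)}=1$ for each $y$. By Markov's inequality, the probability that any of them passes is at most $M|\mathcal U|e^{-N^2C^*+\beta}$. This tends to zero for a size $M$ as stated. □

*Proof of Theorem 1:* The lower bound is trivial if $C^*=0$, and otherwise follows from Lemmas 3 and 4.

For the converse, first consider any code of size $M$ on $N^2$ uses of the memoryless channel. Split the event of correct decoding according to whether $\sum_{i,j}\imath$ exceeds $N^2C^*+\beta$. This bounds its probability by
$$2e^{-c\beta^2/N^2}+e^{N^2C^*+\beta}/M.\tag{10}$$

Now fix $(u,h)\in\mathcal T$. From the memoryless output $Y'=G/2+\sigma Z$, a receiver can form
$$u_{ij}+2h_{ij}Y'_{ij}+\sigma\sqrt{1-4h_{ij}^2}\,Z'_{ij}$$
with fresh standard Gaussian noise $Z'$. Given the codeword, this array has the law of $u+h\circ G+\sigma Z$. So (10) also bounds the success probability on that channel.

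By Lemmas 1 and 3, any crossbar code with $\ln M\ge N^2C^*+2\beta$ has success probability at most
$$\exp\big(O(N^{9/5}\ln N)\big)\big(2e^{-c\beta^2/N^2}+e^{-\beta}\big)^{1/2}.$$
This tends to zero when $\beta$ is a large constant times $N^{19/10}\sqrt{\ln N}$. Taking $\beta$ proportional to $N^2$ gives the exponential bound. □

## V. Mean-Square Description of Resistances (Proof of Theorem 2)

In this section, all conductances lie in $\{0\}\cup[a,b]$, and $m$ is an integer with $400n\le m\le N^3$.

Apply Fact 1 with $\alpha=1/6$ and round the weights up to multiples of $a/6$. Rounding adds a Laplacian that is at most $L/6$. We obtain $\widetilde L$ with
$$L\preceq\widetilde L\preceq\tfrac43L,$$
and $\widetilde L$ takes $\exp(O(N\ln N))$ values as $G$ varies. It determines the components, and its resistances satisfy $\widetilde R\le R\le\frac43\widetilde R$.

Put $S=(\widetilde L^+)^{1/2}$, and let $\Pi$ be the orthogonal projection onto the common range of $L$ and $\widetilde L$. Then
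$$\tfrac34\Pi\preceq SLS\preceq\Pi.\tag{11}$$

The following lemma is an application of Maurey's sampling argument [15]. It is proved in the Appendix.

**Lemma 5.** *Let $U$ and $W$ be matrices with $n$ rows. There is a reweighted subgraph with at most $m$ edges, whose weights are multiples of $a/m$ and at most $2bN^2$, such that its Laplacian $L'$ and $\Delta=S(L'-L)S$ satisfy*
$$\|U^T\Delta W\|\le\frac{5\|U\|\|W\|}{\sqrt m},\qquad\|\Delta U\|\le\frac{\|U\|}4 .$$

We also need the distance oracle of Thorup and Zwick [11], with its parameter chosen of order $\ln n$.

**Fact 2.** *Every metric $\delta$ on at most $n$ points admits a set $\mathcal P$ of $O(n\ln n)$ ordered pairs of distinct points with the following property. For all points $i,j$ there is a point $o$ such that*
$$\delta(i,o)+\delta(j,o)=O(\ln n)\,\delta(i,j),$$
*and each of $(i,o)$ and $(j,o)$ either belongs to $\mathcal P$ or has equal entries.*

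**Lemma 6 (Mean-Square Description).** *There is a set $\mathcal U$ of nonnegative arrays with $\ln|\mathcal U|=O(m\ln^2N)$ such that every $G$ has a $u\in\mathcal U$ with the same zero entries as $\Gamma(G)$ and*
$$\sum_{(i,j):\Gamma_{ij}>0}(\ln\Gamma_{ij}-\ln u_{ij})^2=O\Big(\frac{N^2\ln^4N}m\Big).$$

*Proof:* We may assume $G\neq0$. Record $\widetilde L$, and apply Fact 2 to $\widetilde R$ on each component by a fixed rule. Let $\mathcal P$ be the union of the resulting sets, so that $|\mathcal P|=O(N\ln N)$.

Let $B$ have columns $(e_v-e_o)/\widetilde R_{vo}^{1/2}$ for $(v,o)\in\mathcal P$, and put $\Phi=B^TL^+B$. For a connected pair $i,j$ with reference point $o$, write $p=(i,o)$ and $q=(j,o)$. Then
$$R_{ij}=\widetilde R_{io}\Phi_{pp}+\widetilde R_{jo}\Phi_{qq}-2\big(\widetilde R_{io}\widetilde R_{jo}\big)^{1/2}\Phi_{pq},\tag{12}$$
where terms involving a pair with equal entries are omitted. Record each diagonal entry $\Phi_{pp}\in[1,\frac43]$ to within $1/m$.

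We approximate the other entries by a preconditioned iteration in which every step uses a new sparse graph. Put
$$V_0=SB,\qquad W=(SLS)^+V_0,\qquad\Psi=\Pi-SLS.$$
The columns of $V_0$ are unit vectors. By (11),
$$\Phi=V_0^TW,\qquad W=V_0+\Psi W,\qquad\|\Psi\|_{\rm op}\le\tfrac14,\qquad\|W\|\le\tfrac43|\mathcal P|^{1/2}.$$
Given $V_k$, apply Lemma 5 to $(V_k,W)$ to obtain $L'_k$ and $\Delta_k$. Define
$$V_{k+1}=(\Pi-SL'_kS)V_k=(\Psi-\Delta_k)V_k.$$
Then $\|V_k\|\le2^{-k}|\mathcal P|^{1/2}$, and
$$V_k^TW=V_k^TV_0+V_{k+1}^TW+V_k^T\Delta_kW.$$
Let $\ell=\lceil\log_2m\rceil$ and $\widehat\Phi=\sum_{k<\ell}V_k^TV_0$. Summing the last identity over $k<\ell$ gives
$$\|\Phi-\widehat\Phi\|\le\sum_{k<\ell}\|V_k^T\Delta_kW\|+\|V_\ell\|\|W\|=O\big(|\mathcal P|/\sqrt m\big).\tag{13}$$

Record $L'_0,\dots,L'_{\ell-1}$. Together with $\widetilde L$, they determine $\widehat\Phi$. The whole record has length $O(N\ln^2N+\ell m\ln N)=O(m\ln^2N)$.

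Evaluate (12) using the recorded diagonal entries and $\widehat\Phi_{pq}$. Clip the result to the interval $[\widetilde R_{ij},\frac43\widetilde R_{ij}]$, which contains $R_{ij}$, and call it $1/u_{ij}$. Set $u_{ij}=0$ for disconnected pairs. By Fact 2,
$$|\ln\Gamma_{ij}-\ln u_{ij}|=O(\ln N)\big(1/m+|\Phi_{pq}-\widehat\Phi_{pq}|\big).$$
Distinct cells use distinct pairs $(p,q)$. Squaring, summing and applying (13) completes the proof. □

*Proof of Theorem 2:* For the upper bound, take logarithms of the outputs. Apply Lemma 1 with noise level $\tau$ and the constant functions $F_u=\ln u$, $u\in\mathcal U$. The outputs of these channels are independent of the message, so $p_u\le1/M$. Lemma 6 gives
$$\ln M=O\Big(m\ln^2N+\frac{N^2\ln^4N}{m\tau^2}+\ln\frac1{1-\varepsilon}\Big).$$
The choice $m=\lceil800N(\ln N)/\tau\rceil$ proves the bound.

For the lower bound, use only the levels $0$ and $b$. We divide the array into isolated blocks of side $r=\lfloor1/\tau\rfloor$, as in lower bounds for graph sketches [16].

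First consider a single $r\times r$ array with $r$ large. Let $\sigma=b/2$, take $\mu$ as in Lemma 4, and put $\gamma=\mu r/2$. The receiver forms
$$\gamma\ln Y_{ij}=\gamma\ln\Gamma_{ij}+\gamma\tau Z_{ij}.$$
Since $\gamma\tau\le\sigma$, it can add noise to make the noise level exactly $\sigma$.

For a $\mu$-balanced $G$, Lemma 3 gives $\Gamma=u+G/2+E'$ with $\|E'\|=O(r^{4/5})$. By (7), all the numbers $\Gamma_{ij}-G_{ij}/2$ lie in an interval $[\gamma-Kr^{4/5},\gamma+Kr^{4/5}]$, where $K$ is a constant. Clipping the entries of $u$ to this interval does not increase $\|E'\|$. The mean value theorem then gives
$$\gamma\ln\Gamma_{ij}-\gamma\ln u_{ij}=(G_{ij}/2+E'_{ij})\big(1+O(r^{-1/5})\big).$$
So Lemma 4 applies to $F=\gamma\ln\Gamma$. After expurgation, there are constants $c_0>0$ and $r_0$ such that every $r\ge r_0$ admits a code with $M_0\ge e^{c_0r^2}$ words and maximal error probability at most $\varepsilon/4$. We may assume $c_0r_0^2\ge4\ln2$.

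If $r\ge r_0$, place $k=\lfloor N/r\rfloor$ such blocks on the diagonal and write $0$ elsewhere. The blocks are electrically isolated. Greedy selection gives an outer code of length $k$ over $M_0$ symbols with minimum distance greater than $k/2$ and at least $M_0^{k/2}2^{-k}$ words. Decoding succeeds if at most $k/4$ blocks are wrong, which has probability at least $1-\varepsilon$ by Markov's inequality. Hence
$$\ln M\ge c_0kr^2/4\ge c_0N/(16\tau).$$

If $r<r_0$, write one bit in each diagonal cell and $0$ elsewhere. The zero pattern of the output reveals these $N$ bits without error. Since $1/\tau\le r_0$, this again gives $\ln M\ge cN/\tau$. □

## VI. Concluding Remarks

We determined the capacity per cell of a selector-free crossbar under additive read noise, over all input distributions and with all sneak paths included. It equals the capacity of one cell at twice the noise standard deviation. A typical read current is of order $N$, so fixed additive noise corresponds to relative precision of order $1/N$. Theorem 2 shows that no code can avoid this precision requirement by more than a factor of order $\ln^3N$.

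Two gaps remain. The bounds of Theorem 2 differ by a factor of $\ln^3N$, and Theorem 1 does not identify the second-order term. The model also assumes square arrays, linear cells and ideal wires. Exact capacities for rectangular arrays, nonlinear cells or resistive wires are not obtained here.

## Appendix: Proof of Lemma 5

Assume that the edge set $\mathcal E$ is nonempty, since otherwise $L'=0$ suffices. For an edge $e=(i,j)$, put $g_e=G_{ij}$ and $z_e=S(e_i-e_j)$. By (11),
$$\sum_eg_ez_ez_e^T=SLS\preceq I.$$
Let $W'=[\,W/\|W\|,\ I/\sqrt n\,]$, omitting the first block if $W=0$. Then $\|W'\|\le\sqrt2$.

Put $\alpha_e=g_e\|U^Tz_e\|\|W'^Tz_e\|$ and $\alpha=\sum_e\alpha_e$. The Cauchy–Schwarz inequality gives $\alpha\le\|U\|\|W'\|$. Draw $m$ edges independently with probabilities
$$\pi_e=\frac{\alpha_e}{2\alpha}+\frac1{2|\mathcal E|},$$
or uniformly if $\alpha=0$. Each draw of $e$ adds weight $g_e/(m\pi_e)$ to that edge. Every resulting weight is at most $2bN^2$.

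The sampled Laplacian has mean $L$. Its error matrix $\Delta$ therefore satisfies
$$\mathbb E\|U^T\Delta W'\|^2\le\frac1m\sum_e\frac{\alpha_e^2}{\pi_e}\le\frac{2\alpha^2}m .$$
Fix an outcome that meets this bound, and round its weights down to multiples of $a/m$. Since $g_e\ge a$, the Laplacian removed by rounding is at most $L/m$. Thus $\Delta$ changes by at most $1/m$ in operator norm, and after rounding
$$\|U^T\Delta W'\|\le\frac{3\|U\|\|W'\|}{\sqrt m}\le\frac{5\|U\|}{\sqrt m}.$$
The first block of $W'$ gives the first assertion. The second block gives $\|\Delta U\|\le5\sqrt{n/m}\,\|U\|\le\|U\|/4$. □

## References

[1] P. P. Sotiriadis, "Information capacity of nanowire crossbar switching networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[2] Y. Cassuto, S. Kvatinsky, and E. Yaakobi, "Information-theoretic sneak-path mitigation in memristor crossbar arrays," *IEEE Trans. Inf. Theory*, vol. 62, pp. 4801–4813, 2016.

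[3] S. E. Rumsey, S. C. Draper, and F. R. Kschischang, "Information density in multi-layer resistive memories," arXiv:2202.06367.

[4] Y. Ben-Hur and Y. Cassuto, "Detection and coding schemes for sneak-path interference in resistive memory arrays," *IEEE Trans. Commun.*, vol. 67, 2019.

[5] G. Song, K. Cai, X. Zhong, J. Yu, and J. Cheng, "Performance limit and coding schemes for resistive random-access memory channels," arXiv:2005.02601.

[6] G. Song, K. Cai, Y. Li, and K. A. S. Immink, "Maximum achievable rate of resistive random-access memory channels by mutual information spectrum analysis," arXiv:2410.06059.

[7] M. A. Zidan *et al.*, "Single-readout high-density memristor crossbar," *Sci. Rep.*, vol. 6, art. 18863, 2016.

[8] R. Naous *et al.*, "Pilot assisted readout for passive memristor crossbars," *Microelectron. J.*, vol. 54, 2016.

[9] U. von Luxburg, A. Radl, and M. Hein, "Hitting and commute times in large random neighborhood graphs," *J. Mach. Learn. Res.*, vol. 15, 2014.

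[10] J. Batson, D. A. Spielman, and N. Srivastava, "Twice-Ramanujan sparsifiers," *SIAM J. Comput.*, vol. 41, 2012.

[11] M. Thorup and U. Zwick, "Approximate distance oracles," *J. ACM*, vol. 52, 2005.

[12] R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge Univ. Press, 2016.

[13] A. Jambulapati and A. Sidford, "Efficient $\widetilde O(n/\epsilon)$ spectral sketches for the Laplacian and its pseudoinverse," in *Proc. SODA*, 2018.

[14] T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, and J. Wang, "Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions," arXiv:1805.12051.

[15] G. Pisier, "Remarques sur un résultat non publié de B. Maurey," *Séminaire d'Analyse Fonctionnelle*, 1980–1981.

[16] A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff, and Q. Zhang, "On sketching quadratic forms," in *Proc. ITCS*, 2016.
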